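# Energy and damping of the two Bose polaron branches below the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity at rest in a partially condensed gas of bosons of the same mass. We expand in the gas parameter while keeping all orders in the ratio $a/a_B$ of the impurity–boson and boson–boson scattering lengths. At first order the polaron is known to split into two branches. We obtain both energies in closed form through order $a^{3/2}$, together with the leading damping of each branch. The upper branch emits single phonons at a rate of order $a^{3/2}$, parametrically above the collision rate. The lower branch absorbs single phonons if $0<a<a_B$. Otherwise its damping is of order $a^2$, up to logarithms, and we give the complete expression at that order. The results satisfy the SU(2) Ward identity. They also show that the existing second-order theory is incomplete even for $|a|\ll a_B$, where the leading term of the damping is $11/3$ times larger than previously found.

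## I. Introduction

Bose polarons have been observed by radio-frequency (rf) spectroscopy [1,2], and their temperature dependence has since been measured [3,4]. The reference theory at weak coupling is that of Levinsen *et al.* [5], who calculated the self-energy to second order in $a$ with Popov propagators. For equal masses they found an energy that jumps at the critical temperature $T_c$, and a damping of order $a^2$. At temperatures comparable to $T_c$ this expansion requires $|a|\ll a_B$, whereas experiments typically have $|a|\gg a_B$. The critical gas itself was later treated in a $1/N$ expansion [6].

The leading effect beyond second order is also known. Oktel and Levitov [7] showed that momentum-exchange collisions split the absorption line of a partially condensed gas into two. Guenther *et al.* [8] found two polaron branches in an extended ladder approximation. Field *et al.* [9] then showed that adding hole excitations to a variational ansatz adds branches, and argued for a single broad peak. Exact spectra exist for a static impurity in an ideal gas [10], which has no exchange resonance. Linewidths have been discussed in terms of atomic collisions [7,11,12], and Yip [13] pointed out that Bogoliubov excitations modify the absorption at low temperature. To our knowledge, the doublet has not been calculated systematically beyond first order.

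Here we carry out that calculation. It gives the next order in both energies and the first nonvanishing order in both widths, for either sign of $a$ and arbitrary $a/a_B$. The widths are parametrically smaller than the splitting, so the doublet is a real feature of the weakly coupled system.

Section II sets up the expansion. Section III presents the results and their limits, and Sec. IV concludes. The calculations are in the appendices.

## II. Model and methods

The bosons $\psi$ and the impurity $c$ both have mass $m$. With $\hbar$, $k_B$ and the volume set to 1,

$$
H=\int d^3x\Big[\psi^\dagger\hat\epsilon\psi+c^\dagger\hat\epsilon c+\frac{g_B}{2}\psi^\dagger\psi^\dagger\psi\psi+g\,\psi^\dagger c^\dagger c\psi\Big]. \tag{1}
$$

Here $\hat\epsilon=-\nabla^2/2m$, $g=4\pi a/m$ and $g_B=4\pi a_B/m>0$. We write $\delta g=g-g_B$.

Let $n_0$ be the condensate density, $\Delta=g_Bn_0$, $E_k=\sqrt{\epsilon_k(\epsilon_k+2\Delta)}$ and $f_k=1/(e^{E_k/T}-1)$. The noncondensed modes $b_{\bf k}$ have averages $n_k=\langle b^\dagger_{\bf k}b_{\bf k}\rangle$ and $m_k=\langle b_{\bf k}b_{-\bf k}\rangle$ given by

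$$
n_k+\tfrac12=\frac{\epsilon_k+\Delta}{E_k}\big(f_k+\tfrac12\big),\qquad m_k=-\frac{\Delta}{E_k}\big(f_k+\tfrac12\big). \tag{2}
$$

To one loop [14], the density is $n=n_0+\tilde n$ and the chemical potential is $\mu=g_B(n_0+2\tilde n+\tilde m)$, where

$$
\tilde n=\sum_{\bf k}n_k,\qquad \tilde m=\sum_{\bf k}\Big(m_k+\frac{\Delta}{2\epsilon_k}\Big). \tag{3}
$$

For $T\gg\Delta$, with $\lambda=\sqrt{2\pi/mT}$,

$$
\tilde m=-\kappa\sqrt\Delta,\qquad \tilde n=\frac{\zeta(3/2)}{\lambda^3}-\kappa\sqrt\Delta,\qquad \kappa=\frac{m^{3/2}T}{2\pi}. \tag{4}
$$

We seek the poles $E-i\Gamma$ of the impurity Green's function at zero momentum.

### A. Perturbation theory

We fix $0<T/T_c<1$ and $a/a_B\ne0$, and expand in

$$
\eta=\sqrt{U/T},\qquad U=n\max(|g|,g_B). \tag{5}
$$

Thus $\eta^2\sim n^{1/3}\max(|a|,a_B)$. Loop momenta are either soft, $k\sim k_0=\sqrt{mU}$, or hard, $k\sim k_T=k_0/\eta$, with $n\sim k_T^3$. In tree diagrams all energies are of order $U$. Each loop replaces a factor $n_0$ by a sum over occupation numbers, which gives the following counting, up to logarithms.

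1. A soft loop has $f_k\sim T/U$ and costs $mTk_0/n\sim\eta$.
2. A hard loop costs nothing if its energy denominators remain of order $U$. This requires the hard kinetic energies to cancel identically. They do so in Hartree–Fock insertions, and in the exchange bubble formed by an impurity and a boson hole of equal momentum.
3. Any other hard loop has a denominator of order $k_Tk_0/m=U/\eta$ if it receives a soft momentum, or $T=U/\eta^2$ if it receives a hard one. It therefore costs $\eta$ or $\eta^2$.

The external momentum is zero, so a soft momentum can only be supplied by a soft loop. The loops of type 3 thus first enter at relative order $\eta^2$. The same holds for momenta $k\lesssim\eta k_0$, because the one-loop integrands grow no faster than $T/\epsilon_k$.

Through relative order $\eta$ we must therefore keep any number of Hartree–Fock insertions and exchange bubbles, and at most one soft loop.

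### B. Equations of motion

These diagrams are summed by factorizing the Heisenberg equations with Wick's theorem, the method used for condensate modes in Ref. [15]. Consider the linear response to a source of impurities at energy $E=gn+\nu$, and define

$$
\sqrt{n_0}\,\chi=\langle c_{\bf 0}\rangle,\qquad x_k=\langle b^\dagger_{\bf k}c_{\bf k}\rangle,\qquad y_k=\langle b_{-\bf k}c_{\bf k}\rangle .
$$

Let $s=\sum_{\bf k}x_k$ and $p=\sum_{\bf k}y_k$. The $1/k^2$ tail is subtracted in $p$ as in $\tilde m$, which expresses the bare couplings through $a$ and $a_B$. The poles are the nonzero solutions of

$$
\begin{align}
\nu\chi&=g(s+p),\tag{6a}\\
(\nu+\Delta_1)x_k+\Delta_2y_k&=gn_k(n_0\chi+s)+gm_k(n_0\chi+p),\tag{6b}\\
(\nu-2\epsilon_k-\Delta_1)y_k-\Delta_2x_k&=gm_k(n_0\chi+s)+g(1+n_k)(n_0\chi+p).\tag{6c}
\end{align}
$$

Here $\Delta_1=2g_Bn-\mu=g_B(n_0-\tilde m)$ and $\Delta_2=g_B(n_0+\tilde m)$. The right-hand sides are the contractions of $b^\dagger_{\bf k}$ or $b_{-\bf k}$ with the field $g\psi^\dagger\psi c$ that drives $c$. The equations hold through relative order $\eta$, and $p$ and $\tilde m$ are themselves of that order.

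## III. Bose polaron at finite temperature

Setting $p=\tilde m=0$ and summing Eq. (6b) over $\bf k$ gives

$$
D(\nu)\equiv\nu(\nu+\Delta-g\tilde n)-g^2n_0\tilde n=0 . \tag{7}
$$

This is the doublet of Ref. [7]. Its roots $\nu_+>0>\nu_-$ and their residues are

$$
\nu_\pm=\frac{g\tilde n-\Delta\pm\Omega}{2},\qquad Z_\pm=\frac{|\nu_\mp|}{\Omega},\qquad \Omega=\sqrt{(g\tilde n-\Delta)^2+4g^2n_0\tilde n}. \tag{8}
$$

Our first main result is the next order, derived in Appendix A:

$$
\boxed{\;E_\pm-i\Gamma_\pm=gn+\nu_\pm\pm\frac{\tilde m}{\Omega}\big[(g+g_B)\nu_\pm+g^2(n_0-\tilde n)\big]+Z_\pm\,\delta g^2n_0\,\frac{\nu_\pm L(\nu_\pm)}{\nu_\pm+\Delta}\;} \tag{9}
$$

The error is of order $U\eta^2$, up to logarithms. For the lower branch we exclude $a=a_B$. With $S_k=(\epsilon_k/E_k)(1+2f_k)$ and $\nu\to\nu+i0$,

$$
L(\nu)=\sum_{\bf k}\left[\frac{\nu+(\nu+2\Delta)S_k}{2[\nu^2-2(\nu+\Delta)\epsilon_k]}+\frac1{2\epsilon_k}\right]. \tag{10}
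$$

To the accuracy of Eq. (9), this is elementary:

$$
L(\nu)=\frac{\kappa}{r}\,\frac{\sqrt\Delta-r}{\sqrt\Delta+r},\qquad r=\sqrt{-\nu-\Delta-i0}. \tag{11}
$$

The last two terms of Eq. (9) are of order $U\eta\propto a^{3/2}$.

The point $a=a_B$ provides an exact test. There $\sum_{\bf k}b^\dagger_{\bf k}c_{\bf k}$, including ${\bf k}=0$, commutes with $H$. Below $T_c$ the Green's function must then have an undamped pole at $E=\mu$. At this point $\nu_+=g\tilde n$ and $\Omega=gn$, so Eq. (9) gives $E_+=g(n+\tilde n+\tilde m)=\mu$ and $\Gamma_+=0$, as required.

### A. One-phonon damping

The function $L$ is complex for $\nu>-\Delta$, where Eq. (9) gives

$$
\boxed{\;\Gamma_\pm=\frac{8\pi(a-a_B)^2n_0T}{\sqrt m}\;\frac{Z_\pm\,\nu_\pm^2}{(\nu_\pm+\Delta)^{3/2}(\nu_\pm+2\Delta)}\;} \tag{12}
$$

This is of order $U\eta$, whereas collision rates are of order $U\eta^2$.

The upper branch always satisfies $\nu_+>-\Delta$. It decays by stimulated emission of a phonon, with $\nu_+=\epsilon_k+E_k$.

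For the lower branch, note that $D(-\Delta)=-g\,\delta g\,n_0\tilde n$. Hence $\nu_->-\Delta$ precisely when $0<a<a_B$. In that range it decays by absorbing a phonon, with $\nu_-=\epsilon_k-E_k$.

### B. Two-phonon and collisional damping

For $a<0$ or $a>a_B$, the lower branch lies below the one-phonon continuum and its damping starts at order $a^2$. We assign to each Bogoliubov excitation a frequency $\omega=E_k$ if it is absorbed and $\omega=-E_k$ if it is emitted, and define

$$
d=\omega-\epsilon_k,\qquad \alpha=\frac\Delta d,\qquad W=\frac{\epsilon_k}{E_k}\times\begin{cases}f_k&\text{absorbed,}\\1+f_k&\text{emitted.}\end{cases} \tag{13}
$$

Our second main result, derived in Appendices B and C, is

$$
\boxed{\;\Gamma_-=\frac{(a-a_B)^2mT^2}{\pi}\left[Z_-\,\mathcal I(\nu_-)+Z_+\frac{4K}{\zeta(3/2)}\right]\;} \tag{14}
$$

with relative error of order $\eta$, up to logarithms. The first term describes processes with two excitations:

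$$
\mathcal I(\nu)=\frac1{T^2}\sum_{\pm\pm}\int_0^\infty\! d\epsilon_1d\epsilon_2\,W_1W_2\,\mathcal M^2\,\theta\big(2\sqrt{\epsilon_1\epsilon_2}-|\nu+d_1+d_2|\big), \tag{15}
$$

$$
\mathcal M=2\nu\,\frac{(2\epsilon_q-\nu)(\sigma-\alpha_1\alpha_2)+\Delta(\sigma-1)}{2(\nu+\Delta)\epsilon_q-\nu^2}+\frac{gn_0}{\nu+d_1}+\frac{gn_0}{\nu+d_2}. \tag{16}
$$

The sum runs over the signs of $\omega_1$ and $\omega_2$, with $\sigma=\alpha_1+\alpha_2$ and $\epsilon_q=\nu+\omega_1+\omega_2$. No denominator vanishes for $\nu<-\Delta$, since $d<\Delta$.

The second term describes collisions within the thermal cloud, and contains the convergent sum

$$
K=\sum_{j_1,j_2\ge1}\;\sum_{j_3\ge0}\frac{\sqrt{j_1+j_2+j_3}}{j_1j_2(j_1+j_3)(j_2+j_3)}. \tag{17}
$$

For large $\ell=\ln(T/\Delta)$,

$$
\mathcal I(\nu)=\frac{4(\nu+gn_0)^2+(2\nu+gn_0)^2}{(\nu+\Delta)^2}\,\ell^2+O(\ell). \tag{18}
$$

### C. Weak impurity coupling

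We now take $a\to0$ at fixed $a_B$, which is the regime of Ref. [5]. The upper branch carries all the weight, and $L(0)=\tilde m/\Delta$. To order $a^2$, Eq. (9) becomes

$$
E=gn+\frac{g^2}{g_B}\Big(\tilde n+\tilde m+\frac{\tilde n\,\tilde m}{n_0}\Big). \tag{19}
$$

The Fröhlich self-energy of Ref. [5] equals $(g^2/g_B)(\tilde n+\tilde m)$ identically, as follows from $E_k^2-\epsilon_k^2=2\epsilon_k\Delta$. The last term in Eq. (19) is absent there. It arises because a thermal boson costs $\epsilon_k+\Delta_1$ rather than $\epsilon_k+\Delta$. Up to logarithms, it exceeds the bubble diagrams retained in Ref. [5] by a factor $1/\eta$.

The one-phonon damping has no term of order $a^2$. The processes of Sec. III B apply with $\nu\to0$, so that $\mathcal M=(g/g_B)\sigma$ and $1-Z_+=(g/g_B)^2\tilde n/n_0$. They give

$$
\Gamma=\frac{a^2mT^2}{\pi}\left[\mathcal I_0+\frac{4K}{\zeta(3/2)}\frac{\tilde n}{n_0}\right],\qquad \mathcal I_0=\frac{11}{2}\ell^2+O(\ell). \tag{20}
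$$

Here $\mathcal I_0$ is Eq. (15) at $\nu=0$ with $\mathcal M$ replaced by $\sigma$.

The bubble diagrams of Ref. [5] correspond to using $\sigma-2\alpha_1\alpha_2$ instead of $\sigma$. This gives $\frac32\ell^2$ and no term in $\tilde n/n_0$. The omitted diagrams contain boson–boson vertices, but each factor $g_B$ is cancelled by a denominator of order $\Delta$. They therefore contribute at the same order, and raise the leading term by the factor $11/3$.

### D. Low-temperature behavior

At fixed $T/\Delta$, every loop costs a factor $\sqrt{na_B^3}$, and $\nu_+$ is itself of one-loop order. The energy reduces to $gn+(g^2/g_B)(\tilde n+\tilde m)$, in agreement with Ref. [5] and its $T^4$ law.

The leading damping is the two-phonon term at $\nu=0$:

$$
\Gamma=\frac{a^2mT^2}{\pi}\Big(1-\frac a{a_B}\Big)^2\mathcal I_0\;\xrightarrow{\;T\ll\Delta\;}\;\frac{16\pi^5}{63}\Big(1-\frac a{a_B}\Big)^2\frac{a^2T^7}{m^4c_s^{10}}, \tag{21}
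$$

where $c_s=\sqrt{\Delta/m}$. In this limit the amplitude has the hydrodynamic form known from $^3$He in superfluid $^4$He [16], which is a further check on Eq. (16). The bubble diagrams alone would give $T^3$.

### E. Behavior close to $T_c$

For $n_0\ll n\min(1,|a|/a_B)$, the branch with $Z\to1$ has $\nu\simeq-gn_0$. Its energy returns to $gn$ as $n_0$ decreases. This is already visible in Eq. (8), and the correction in Eq. (9) vanishes as $\sqrt{n_0}$. The jump of Ref. [5] thus results from expanding in $a$ before taking $n_0\to0$.

The damping of this branch follows from Eqs. (12) and (18):

$$
\Gamma\simeq\begin{cases}\dfrac{\kappa g^2\sqrt{(g_B-g)n_0}}{2g_B-g},& a<a_B,\\[3mm] \dfrac{a^2mT^2}{\pi}\,\ell^2,& a>a_B.\end{cases} \tag{22}
$$

In the first case the leading damping *decreases* toward the transition, until it reaches order $a^2$ at the edge of the critical region.

In the second case $a_B$ has dropped out of the prefactor. Above $T_c$, Ref. [5] gives $\Gamma\simeq(a^2mT^2/\pi)\ln^2(1-z)$ at fugacity $z\to1$. Both $\Delta/T$ and $1-z$ are of order $\eta^4$ at the edges of the critical region. The two calculations therefore match there, including the coefficient.

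### F. Validity of perturbation theory

These are asymptotic results of diagrammatic perturbation theory. Their errors are fixed by the counting in Sec. II A, and we do not claim mathematically rigorous remainder bounds. There are four restrictions.

- Near $T_c$ a soft loop costs $\eta\sqrt{n/n_0}$. We therefore need $1-T/T_c\gg n^{1/3}\max(|a|,a_B)$, and the critical region is not covered.
- The lower branch reaches the continuum edge $\nu=-\Delta$ at $a=a_B$, and its expansion is not uniform near that point.
- The formulas have finite limits as $a_B/|a|\to0$, but the error estimates refer to a fixed ratio.
- The doublet requires equal masses and $T\gg U$. The states with additional holes considered in Ref. [9] are then typically detuned by energies of order $T$. Our results do not address the broad peak predicted there at strong coupling.

## IV. Discussion and conclusion

Box-trapped $^{39}$K [4] realizes equal masses with $|a|\gg a_B$. In this limit Eq. (9) reduces to

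$$
E_\pm-i\Gamma_\pm=gn+\nu_\pm-\frac{Z_\pm g^2n_0\kappa}{\sqrt{-\nu_\pm-i0}}. \tag{23}
$$

At $n_0=n/2$ the splitting is $\frac{\sqrt5}{2}|g|n$. The ratio $\Gamma_+/|g|n$ is then $0.18\,(n^{1/3}a)^{1/2}$ for $a>0$ and $0.77\,(n^{1/3}|a|)^{1/2}$ for $a<0$.

If the rf pulse converts bath atoms into impurities, the same poles appear at detunings $E_\pm-\mu$. Their weights are $(n_0\chi+s)^2=n_0Z_\pm(1+\nu_\pm/gn_0)^2$, which add up to $n$. The signature to look for is a doublet whose upper line broadens as $|a|^{3/2}$, while the lower line broadens as $a^2$ up to logarithms.

In summary, the restriction $|a|\ll a_B$ can be removed from the weak-coupling theory of the equal-mass polaron below the critical region. Both branches are well-defined quasiparticles, with energies given by Eq. (9) and widths by Eqs. (12) and (14).

## Appendix A: One-loop solution

Write $w=\nu+\Delta$. We sum Eq. (6b) over $\bf k$. The $1/k^2$ tails on its two sides are equal, so the subtractions cancel. Dropping products of $p$ and $\tilde m$, we find

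$$
(w-g\tilde n)s-g\tilde nn_0\chi=\tilde m(gn_0\chi+g_Bs)-\Delta p .
$$

Eliminating $s$ with Eq. (6a) gives

$$
D(\nu)\chi=g(\nu-g\tilde n)p+\tilde m(g^2n_0+g_B\nu)\chi. \tag{A1}
$$

The hard modes have now been summed, and $p$ is needed only to leading order.

In Eqs. (6b) and (6c) we may therefore set $\Delta_{1,2}=\Delta$, $gs=\nu\chi$, and $p=0$ on the right. We substitute $x_k=\chi(n_k+X_k)$ and $y_k=\chi(m_k+Y_k)$. Using $2(\epsilon_k+\Delta)m_k=-\Delta(1+2n_k)$, we obtain

$$
\begin{aligned}
wX_k+\Delta Y_k&=\delta g\,n_0(n_k+m_k),\\
(\nu-2\epsilon_k-\Delta)Y_k-\Delta X_k&=\delta g\,n_0(1+n_k+m_k).
\end{aligned}
$$

The determinant is $\nu^2-2w\epsilon_k$. Since $1+2(n_k+m_k)=S_k$,

$$
Y_k=\delta g\,n_0\frac{\nu+(\nu+2\Delta)S_k}{2(\nu^2-2w\epsilon_k)},\qquad p=\chi\,[\tilde m+\delta g\,n_0L(\nu)]. \tag{A2}
$$

We insert this in Eq. (A1) and expand about a root, where $D'(\nu_\pm)=\pm\Omega$ and $Z=(w-g\tilde n)/D'$. The condition $D=0$ can be written in two ways:

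$$
(\nu+gn_0)(\nu-g\tilde n)=\delta g\,n_0\nu,\qquad(\nu+gn_0)(w-g\tilde n)=gn_0w .
$$

Their ratio gives $g(\nu-g\tilde n)/D'=Z\,\delta g\,\nu/w$, and Eq. (9) follows.

For $T\gg U$ the integral $L$ is dominated by soft momenta, where $S_k\simeq2T/(\epsilon_k+2\Delta)$. The remaining terms are smaller by a factor $\eta$. We use

$$
T\sum_{\bf k}\frac1{(\epsilon_k+t_1)(\epsilon_k+t_2)}=\frac{\sqrt2\,\kappa}{\sqrt{t_1}+\sqrt{t_2}}
$$

with $t_1=2\Delta$ and $t_2=-\nu^2/2w$. For $w=-r^2<0$ we have

$$
\sqrt{t_1}+\sqrt{t_2}=\frac{(r+\sqrt\Delta)^2}{\sqrt2\,r},\qquad \nu+2\Delta=\Delta-r^2,
$$

which yields Eq. (11). Continuing through the upper half plane to $w>0$ sets $r=-i\sqrt w$. Then $\mathrm{Im}\,L=-\kappa\nu/[\sqrt w\,(\nu+2\Delta)]$, which gives Eq. (12).

## Appendix B: Decay amplitudes

On operators that remove one impurity, commutation with the grand-canonical Hamiltonian is Hermitian in the thermal scalar product $\langle OO'^\dagger\rangle$. The leading width therefore obeys the golden rule

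$$
\Gamma=\pi\sum|\text{amplitude}|^2\,\delta(\text{energy}).
$$

The initial state is the normalized solution of Eq. (7). It has $n_0\chi^2=Z$, and its hard components are $x_k=\chi_hn_k$, with

$$
\chi_h=\chi\,\frac{\nu+gn_0}{w},\qquad \tilde n\chi_h^2=1-Z. \tag{B1}
$$

The amplitudes are tree diagrams, which are generated by the classical field equations. In these equations the chain of exchange bubbles acts as a uniform field $gs=\nu\chi$. With $\rho=|\psi|^2-n_0$, and with $c$ in the frame rotating at the polaron frequency,

$$
i\partial_t\psi=(\hat\epsilon+g_B\rho)\psi,\qquad(i\partial_t+\nu-\hat\epsilon-g\rho)c=gs\,\psi. \tag{B2}
$$

The substitution $c=\chi(\psi+\delta g\,\xi)$ turns the second equation into

$$
(i\partial_t+\nu-\hat\epsilon)\xi=J,\qquad J=\rho\psi+g\rho\xi. \tag{B3}
$$

The amplitude to produce a free impurity is $\delta g\,\chi J$, evaluated on shell. It is proportional to $a-a_B$. It is also driven only by density fluctuations, so long-wavelength phase fluctuations cause no infrared enhancement.

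We expand in plane waves $e_i=e^{i({\bf k}_i\cdot{\bf x}-\omega_it)}$:

$$
\rho=n_0(\rho_1e_1+\rho_2e_2+\rho_{12}e_1e_2).
$$

The coefficients $\psi_i,\psi_{12}$ of $\psi/\sqrt{n_0}$ and $\bar\psi_i,\bar\psi_{12}$ of $\psi^*/\sqrt{n_0}$ are defined in the same way. Thermal averaging replaces $|\rho_i|^2$ by $W_i/n_0$.

**One excitation.** Equations (B2) and (B3) give

$$
\psi_i=\alpha_i\rho_i,\qquad\bar\psi_i=(1-\alpha_i)\rho_i,\qquad J_i=n_0^{3/2}\rho_i,\qquad\xi_i=\frac{J_i}{\nu+d_i}.
$$

Hence $\Gamma=\pi Z\,\delta g^2n_0\sum_{{\bf k},\pm}W\,\delta(\nu+d)$.

On shell, $\epsilon_k=\nu^2/2w$ and $|d\epsilon_k/dd|=|\nu|(\nu+2\Delta)/2w^2$. Also $W\simeq T/(\epsilon_k+2\Delta)=2wT/(\nu+2\Delta)^2$. With the density of states $mk/2\pi^2$, this reproduces Eq. (12) independently of Appendix A.

**Two excitations.** Let ${\bf q}={\bf k}_1+{\bf k}_2$. On shell, $\omega_1+\omega_2=\epsilon_q-\nu$. The first of Eqs. (B2), its conjugate and the definition of $\rho$ give

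$$
\begin{aligned}
\psi_{12}&=-\frac{\Delta}{\nu}\,[\rho_{12}+\sigma\rho_1\rho_2],\\
\bar\psi_{12}&=-\frac{\Delta}{2\epsilon_q-\nu}\,[\rho_{12}+(2-\sigma)\rho_1\rho_2],\\
\rho_{12}&=\psi_{12}+\bar\psi_{12}+(\sigma-2\alpha_1\alpha_2)\rho_1\rho_2 .
\end{aligned}\tag{B4}
$$

Solving these equations, $\rho_{12}/\rho_1\rho_2+\sigma$ equals the first term of Eq. (16). Therefore

$$
J_{12}=n_0^{3/2}\Big[\rho_{12}+\sigma\rho_1\rho_2+\rho_1\rho_2\sum_i\frac{gn_0}{\nu+d_i}\Big]=n_0^{3/2}\rho_1\rho_2\,\mathcal M .
$$

The corresponding width is

$$
\Gamma^{(2)}=\frac\pi2Z\,\delta g^2\sum_{\pm\pm}\sum_{{\bf k}_1{\bf k}_2}W_1W_2\,\mathcal M^2\,\delta(\nu+\omega_1+\omega_2-\epsilon_q). \tag{B5}
$$

At first order in $g$ the amplitude can also be read off directly. It is $g$ times the density component $\rho_{12}$ at $\nu=0$, and Eq. (B4) gives $\rho_{12}=-\sigma\rho_1\rho_2$. This confirms the amplitude used in Sec. III C. The bubble approximation keeps only the last term in the third line of Eq. (B4).

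**Three excitations.** By the counting of Sec. II A, these contribute at order $a^2$ only if all three are hard. Two are absorbed and one is emitted, and there are two tree diagrams.

In the first, the impurity scatters directly, with amplitude $2g\chi_h$. In the second, the bosons collide with amplitude $2g_B$. The outgoing boson then propagates with denominator $-w$ and is converted by the field $g(n_0\chi+s)=w\chi_h$, giving $-2g_B\chi_h$.

The total amplitude is $2\,\delta g\,\chi_h$. Using Eq. (B1),

$$
\Gamma^{(3)}=(1-Z)\frac{2\pi\,\delta g^2}{\tilde n}I_3,\qquad I_3=\sum_{{\bf k}_1{\bf k}_2{\bf k}_3}f_1f_2(1+f_3)\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4), \tag{B6}
$$

where ${\bf k}_4={\bf k}_1+{\bf k}_2-{\bf k}_3$. Channels with more excitations are of higher order in $\eta$.

## Appendix C: Phase-space integrals

The angular integration in Eq. (B5) gives $(m^3/8\pi^4)\int d\epsilon_1d\epsilon_2$, restricted to $|\epsilon_q-\epsilon_1-\epsilon_2|\le2\sqrt{\epsilon_1\epsilon_2}$. This is the first term of Eq. (14).

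For $I_3$, we expand the ideal-gas factors in powers $e^{-j_i\epsilon_i/T}$ and write the delta function as a Fourier integral over $t$. With $N=j_1+j_2+j_3$, the momentum integrals are Gaussian and leave

$$
\frac{1}{2\pi T\lambda^9}\int\frac{dt}{(Nt^2+2ij_1j_2t+j_1j_2j_3)^{3/2}}=\frac{\sqrt N}{\pi T\lambda^9\,j_1j_2(j_1+j_3)(j_2+j_3)} .
$$

Thus $I_3=K/\pi T\lambda^9$, which gives the second term of Eq. (14).

**Double logarithms.** For $E_k\ll T$ we have $W\simeq T/(\epsilon+2\Delta)$, so the logarithms come from $\Delta\ll\epsilon_i\ll T$. In this range an absorbed excitation has $\alpha\to1$ and $d\to\Delta$. An emitted one has $\alpha\to0$ and $d\to-2\epsilon$. There are three cases.

- If both are absorbed, $\mathcal M\to2(\nu+gn_0)/w$, and the logarithmic area is $\ell^2$.
- If one is emitted, $\mathcal M\to(2\nu+gn_0)/w$. The emitted excitation must have the lower energy, so the area is $\ell^2/2$ for each of two labelings.
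- Double emission is kinematically forbidden.

The sum is Eq. (18).

For $\mathcal I_0$ these regions contribute $(4+1)\ell^2$. A further region matters at $\nu=0$, where $\sigma$ is unbounded. Excitation 1 is absorbed with $\epsilon_1\gg\Delta$, while $\Delta^2/4\epsilon_1<\epsilon_2\ll\Delta$. There $W_2\sigma^2\simeq T/4\epsilon_2$, which gives $\ell^2/8$ for each of two signs and two labelings. The total is $\frac{11}2\ell^2$. With the bubble amplitude $\sigma-2\alpha_1\alpha_2$, the same regions give $(0+1+\frac12)\ell^2$.

**Low temperature.** For $T\ll\Delta$ and $\nu=0$, only the scattering of one phonon through an angle $\vartheta$ survives. Using $\alpha\simeq\Delta/\omega+\frac12$ and $E_1-E_2=\epsilon_q$, we find $\sigma=\cos\vartheta$. Then

$$
T^2\mathcal I_0=\frac1{3m^5c_s^3}\int_0^\infty dk\,k^6f_k(1+f_k)=\frac{6!\,\zeta(6)\,T^7}{3m^5c_s^{10}},
$$

which gives Eq. (21).
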